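\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}_k}
\newcommand{\RP}{\mathbf{RP}^2}
\newcommand{\Sph}{\mathbf{S}^2}

\begin{document}

\title[Defects in the modified Ericksen model]{A short proof of the structure theorem for defects in the modified Ericksen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper, Hardt and Lin showed that the defects of a minimizer of the modified Ericksen energy form, locally, finitely many isolated points and H\"older arcs with finitely many crossings. We give a short, self-contained proof, based on one blow-up argument and a midpoint construction.
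\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and earlier work}

The molecules of a nematic liquid crystal tend to line up. In Ericksen's theory \cite{Er}, the state at a point of a domain $\Omega\subset\R^3$ consists of a preferred direction $n$, the \emph{director}, and a scalar $s$ that measures how closely the molecules follow it. For the simplest choice of elastic constants the energy is
\begin{equation*}
\int_\Omega k|\nabla s|^2+s^2|\nabla n|^2+\psi(s)\,\mathrm{d}x,
\end{equation*}
where $\psi$ is a potential of lower order. The director may be singular where $s$ vanishes, and the zero set of $s$ is called the \emph{defect set}.

Lin \cite{Lin89,Lin91} recognized the gradient terms as the Dirichlet integral of a map into a cone. He proved that minimizers are H\"older continuous, and used Almgren's frequency \cite{Alm} to bound the dimension of the defect set. For $k>1$ and $s\ge0$, Hardt and Lin \cite{HL93} found that defects are isolated if $n$ takes values in $\Sph$, whereas line defects occur if it takes values in $\RP$. The latter is the \emph{modified Ericksen model}. Its target is the cone
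\begin{equation*}
\D=\big([0,\infty)\times\RP\big)/\big(\{0\}\times\RP\big),\qquad\text{with the metric } k\,\mathrm{d}s^2+s^2g_{\RP}.
\end{equation*}

The structure of the defect set in this model was determined by Alper, Hardt and Lin \cite{AHL}, along the lines of the work \cite{HL90} on minimizing maps from four dimensions into $\Sph$. Starting from their theorem, Alper \cite{A1} showed that the defect curves have finite length. He also proved uniqueness of tangent maps on planar domains \cite{A2}.

\subsection{The result and the plan of the proof}

Fix $k>1$. A \emph{minimizer} is a map $u\in H^1_{loc}(\Omega,\D)$ on a connected open set, not identically zero, whose Dirichlet integral cannot be lowered by a compactly supported change. We prove the main result of \cite{AHL}, namely its Theorem 5.2 and Corollary 5.3. Near any zero $b$ of a minimizer, the zero set consists of $b$ and an even number of H\"older arcs issuing from $b$. The number of arcs and the angles between them are controlled by the frequency at $b$. The exact statements are Theorem \ref{main} and Corollary \ref{global}, in which any H\"older exponent below $1$ is allowed. As in the theorems of \cite{AHL}, the potential $\psi$ is omitted. We do not address the length of the arcs.

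The proof in \cite{AHL} divides the zeros into two classes according to their tangent maps. It approximates one class by lines, through an iteration over scales, and shows separately that the other is discrete. It then applies Reifenberg's theorem \cite{Re} in a sequence of annuli and joins the resulting pieces. From that proof we keep the use of frequency rigidity, the persistence of zeros forced by $\pi_1(\RP)=\mathbf{Z}_2$, and the parity argument. We shorten it in three ways.

First, we blow up at an \emph{arbitrary} zero, on the scale of the nearest non-isolated zero beyond a prescribed distance. The lower bound on the frequency comes from that second point, so nothing has to be known about the center. This one argument (Proposition \ref{key}) gives flatness at all small scales, excludes stray isolated zeros near the curves, and separates the rays of tangent maps. It needs no dimension reduction, no iteration and no hierarchy of small constants.

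Second, each arc is built in one piece, up to and including the junction, by repeated choice of approximate midpoints. The device goes back to Menger \cite{Me}. A cut point argument shows both that the path is injective and that it omits no nearby defect. This replaces Reifenberg's theorem and the gluing. (For a general parametrization theorem for sets with junctions, see \cite{DDT}.)

Third, $\D$ is a Lipschitz retract of a Euclidean space. This makes the background theory so brief that we prove all of it, in Section \ref{prelim}. Section \ref{homog} contains a direct proof of what we need from the planar classification in \cite{HL93}. The blow-up argument is in Section \ref{defects}, and the arcs are constructed in Section \ref{structure}. Only textbook results are used without proof.

\section{Preliminaries}\label{prelim}

The results of this section are essentially due to Lin \cite{Lin89,Lin91}. We write $B_r=B_r(0)$, and embed $\D$ isometrically as a cone in $\R^6$ by
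\begin{equation*}
(s,[n])\mapsto s\Big(\sqrt{k-\tfrac13},\ \tfrac1{\sqrt2}\big(n\otimes n-\tfrac13\,\mathrm{id}\big)\Big).
\end{equation*}
Then $|u|^2=ks^2$ and $|\nabla u|^2=k|\nabla s|^2+s^2|\nabla n|^2$. The nearest point projection onto $\D$ is smooth and $1$-homogeneous in a conical neighborhood of $\D\setminus\{0\}$. Multiply it by a $0$-homogeneous cutoff that equals $1$ near $\D\setminus\{0\}$. This gives a retraction
\begin{equation*}
P:\R^6\to\D
\end{equation*}
that is $1$-homogeneous and smooth away from $0$, and hence Lipschitz.

For a minimizer $u$ and $B_r(x)\Subset\Omega$, set
\begin{equation*}
E(x;r)=\frac1r\int_{B_r(x)}|\nabla u|^2,\qquad H(x;r)=\frac1{r^2}\int_{\partial B_r(x)}|u|^2,\qquad N(x;r)=\frac{E(x;r)}{H(x;r)}.
\end{equation*}
The quantity $N$ is Almgren's frequency. A subscript will indicate the map when necessary.

\begin{lemma}\label{mono}
The functions $E,H,N$ are nondecreasing in $r$. Moreover $H>0$, $H'=2E/r$, and
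\begin{equation}\label{doubling}
H(x;R)\le(R/r)^{2N(x;R)}H(x;r)\qquad\text{for } r<R.
\end{equation}
If $N(x;\cdot)$ is a constant $a$, then $u$ is homogeneous of degree $a$ about $x$.
\end{lemma}

\begin{proof}
The variations $(1+t\phi)u$ and the radial variations of the domain give, for almost every $r$, the usual identities
\begin{equation*}
E=\frac1r\int_{\partial B_r(x)}u\cdot\partial_ru,\qquad E'=\frac2r\int_{\partial B_r(x)}|\partial_ru|^2.
\end{equation*}
Hence $H'=2E/r$, and wherever $H>0$,
\begin{equation*}
N'=\frac{2}{r^3H}\int_{\partial B_r(x)}|r\partial_ru-Nu|^2,\qquad(\log H)'=\frac{2N}r.
\end{equation*}
This proves the assertions on any interval where $H>0$. By \eqref{doubling}, $H$ cannot tend to zero at a positive radius. So if $u$ vanished on a ball, it would vanish on all concentric balls in $\Omega$, and then everywhere by connectedness. Thus $H>0$.
\end{proof}

The next lemma uses the comparison scheme of \cite{HKL}, with $P$ in place of an extension theorem.

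\begin{lemma}\label{compact}
Let $u_i$ be minimizers on a ball $B$, let $c_i\in\D$, and suppose that $v_i=u_i-c_i$ converges weakly to $v$ in $H^1(B)$. If all $c_i=0$, then $v$ is a minimizer or zero. If $|c_i|\to\infty$, then $v$ is harmonic. In both cases the convergence is strong in $H^1_{loc}$.
\end{lemma}

\begin{proof}
The maps $P_i=P(c_i+\cdot)-c_i$ are uniformly Lipschitz retractions onto $\D-c_i$. In the first case let $T=\D$. In the second, we may assume $c_i/|c_i|\to c$, and we let $T$ be the tangent space of $\D$ at $c$. By homogeneity, $P_i$ then converges in $C^1_{loc}$ to the orthogonal projection onto $T$. In both cases $v$ takes values in $T$, and $P_i(w)\to w$ in $H^1$ for every $w\in H^1(B,T)$.

Along a subsequence, $|\nabla v_i|^2\mathrm{d}x$ converges to a measure $\mu\ge|\nabla v|^2\mathrm{d}x$. Let $w\in H^1(B,T)$ equal $v$ outside a smaller concentric ball $B'$, which we enlarge so that $\mu(\partial B')=0$. Let $\eta$ be a cutoff that equals $1$ on $B'$ and drops to $0$ across a thin closed shell $A$ adjoining $B'$. Compare $v_i$ with $P_i\big(\eta P_i(w)+(1-\eta)v_i\big)$. Since $P_i(w)-v_i\to0$ in $L^2(A)$, the term containing $\nabla\eta$ disappears in the limit, and
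\begin{equation*}
\int_{B'}|\nabla v|^2\le\mu(B')\le\int_{B'}|\nabla w|^2+C(k)\,\mu(A).
\end{equation*}
Shrinking $A$ to $\partial B'$ removes the last term. So $v$ is minimizing among maps into $T$, and the choice $w=v$ gives strong convergence.
\end{proof}

\begin{lemma}\label{holder}
There are $\nu,C>0$, depending only on $k$, such that every minimizer on $B_2$ satisfies $[u]_{C^{0,\nu}(B_1)}\le C\|\nabla u\|_{L^2(B_2)}$.
\end{lemma}

\begin{proof}
We argue by blow-up, as in \cite{Wa,AHL}. By scaling and Morrey's lemma, it suffices to find $\tau\in(0,1)$ such that $E(0;\tau)\le\frac12E(0;1)$ for all minimizers. If there is none, there are minimizers $u_i$ with $E_{u_i}(0;1)=1$ and $E_{u_i}(0;r)>\frac12$ for $1/i\le r\le1$. Integrating $H'=2E/r$ gives $H_{u_i}(0;\frac12)\ge\log(i/2)$, so $\|u_i\|_{L^2(B_1)}\to\infty$.

Let $\bar u_i$ be the mean of $u_i$ on $B_1$, and let $c_i=P(\bar u_i)$. Then $|u_i-c_i|\le C|u_i-\bar u_i|$. By Poincar\'e's inequality $u_i-c_i$ is bounded in $H^1(B_1)$, and so $|c_i|\to\infty$. Lemma \ref{compact} now yields a harmonic function $v$ with $\int_{B_r}|\nabla v|^2\ge r/2$ for all $r<1$, which is impossible.
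\end{proof}

From now on $u_i\to v$ means convergence of minimizers to a minimizer, locally uniformly and in $H^1_{loc}$. We write
\begin{equation*}
u_{x,r}(y)=H(x;r)^{-1/2}\,u(x+ry),\qquad\Theta_u(x)=N_u(x;0^+).
\end{equation*}
For a minimizer $v$ on $\R^3$, let $\deg v=\lim_{R\to\infty}N_v(x;R)$. This does not depend on $x$, because $\log\int_{B_R(x)}|v|^2/\log R$ tends to $3+2\deg v$.

\begin{corollary}\label{tools}
\begin{enumerate}[(a)]
\item If $u_i\to v$, $x_i\to x$ and $r_i\to0$, then
\begin{equation*}
\limsup\Theta_{u_i}(x_i)\le\limsup N_{u_i}(x_i;r_i)\le\Theta_v(x).
\end{equation*}
\item Let $u_i$ be minimizers on domains exhausting $\R^3$, with $H_{u_i}(0;1)=1$ and $\limsup_iN_{u_i}(0;R)\le\Lambda$ for every $R$. Then a subsequence converges to a minimizer of degree at most $\Lambda$.
\item If $v$ is a minimizer on $\R^3$ and $\Theta_v(x)\ge\deg v$, then $v$ is homogeneous about $x$.
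\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use monotonicity and the fact that $N_{u_i}(x_i;r)\to N_v(x;r)$ for each fixed $r$. In (b), \eqref{doubling} bounds $u_i$ in $H^1$ on every ball, so Lemmas \ref{compact} and \ref{holder} apply. In (c), $N_v(x;\cdot)$ is constant.
\end{proof}

\section{Homogeneous minimizers}\label{homog}

A \emph{homogeneous minimizer} is a minimizer on $\R^3$ that is homogeneous of some degree $a>0$ about $0$. If $u(x)=0$ and $r_i\to0$, then a subsequence of $u_{x,r_i}$ converges to a minimizer that vanishes at $0$ and has constant frequency $\Theta_u(x)$ there. This is a homogeneous minimizer of degree $\Theta_u(x)$, called a \emph{tangent map} at $x$.

If $v$ is a homogeneous minimizer and $p\ne0$ is a zero of $v$, then every tangent map at $p$ is invariant under translations along $p$. This follows by letting $r\to0$ in
\begin{equation}\label{split}
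v\big(p+r(y+tp)\big)=(1+rt)^a\,v\Big(p+\frac{ry}{1+rt}\Big).
\end{equation}

A \emph{cylinder} is a homogeneous minimizer that is invariant along a line through $0$, its \emph{axis}. A map that is independent of some variables is minimizing in $\R^3$ if and only if it is minimizing in the remaining variables. One implication is Fubini's theorem. For the other, insert a better competitor along a long interval and use $P$ to interpolate at the two ends. We put
\begin{equation*}
\alpha=\frac1{2\sqrt k}.
\end{equation*}
The following lemma, and the idea of tilting the director out of its plane, are due to Hardt and Lin \cite{HL93}.

\begin{lemma}\label{cylinder}
A cylinder has degree $\alpha$ and vanishes only on its axis. Its director is noncontractible along circles around the axis.
\end{lemma}

\begin{proof}
\emph{Step 1: the zero set.} At a zero off the axis, \eqref{split} would give a tangent map that depends on one variable. This would be a shortest path of constant nonzero speed through the vertex. But any two rays of $\D$ bound a flat sector of angle at most $\pi/(2\sqrt k)<\pi$, in which the chord is shorter.

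\emph{Step 2: the equations.} In polar coordinates on the plane we can now write $s=r^a\sigma(\theta)$ with $\sigma>0$, and lift the director to $n:\R\to\Sph$. The Euler--Lagrange equations
\begin{equation*}
k\Delta s=s|\nabla n|^2,\qquad\operatorname{div}(s^2\,n\times\nabla n)=0
\end{equation*}
are ordinary differential equations in $\theta$, so $\sigma$ and $n$ are smooth. The second says that $\sigma^2n\times n'$ is constant. After a rotation, $n=(\cos\omega,\sin\omega,0)$ with $\sigma^2\omega'$ constant and nonnegative. Also $\omega(\theta+2\pi)=\omega(\theta)+q\pi$ for an integer $q\ge0$. Together with the first equation, this shows that
\begin{equation*}
\zeta=\sigma e^{i\omega/\sqrt k}\qquad\text{solves}\qquad\zeta''+a^2\zeta=0.
\end{equation*}
As $\zeta$ never vanishes, it runs around an ellipse centered at $0$. If this is a circle, then $\omega'=a\sqrt k$. If not, then $\sigma=|\zeta|$ has least period $\pi/a$, so $2a$ is an integer, and $\arg\zeta$ gains $\pi$ in each period. In either case $a=q\alpha$. It remains to prove that $q=1$.

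\emph{Step 3: $q$ is odd and the ellipse is a circle.} Let $\xi(r,\theta)$ be smooth and real, with compact support in $r>0$ and $\xi(r,\theta+2\pi)=(-1)^q\xi(r,\theta)$. Put $\phi=\xi/s$ and replace the director by $[n\cos t\phi+e_3\sin t\phi]$. The second variation is a positive multiple of $\int s^2(|\nabla\phi|^2-\phi^2|\nabla n|^2)$. Integrating by parts and using the equation for $s$, we obtain
\begin{equation*}
\int|\nabla\xi|^2\ge\Big(1-\frac1k\Big)\int|\nabla n|^2\xi^2.
\end{equation*}
Let $\kappa\in\{0,1\}$ be the parity of $q$, and fix a nonzero real $f\in C_c^\infty(\R)$. Add these inequalities for the real and imaginary parts of $f(\delta\log r)e^{i\kappa\theta/2}$, and let $\delta\to0$. The result is
\begin{equation*}
\frac{\pi\kappa}2\ge\Big(1-\frac1k\Big)\int_0^{2\pi}(\omega')^2\ge\Big(1-\frac1k\Big)\frac{\pi q^2}2.
\end{equation*}
Thus $\kappa\ge q^2-(2a)^2>0$, and $q$ is odd. Distinct positive squares differ by at least $3$, so $2a$ is not an integer and the ellipse is a circle.

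\emph{Step 4: $q=1$.} For a complex function $g$ on the plane, let $w_g$ be the map with $s=|g|^\alpha$ and $\omega=\frac12\arg g$. Up to a rotation and a factor, our cylinder is $w_{z^q}$. We have
\begin{equation*}
|\nabla w_g|^2=\tfrac14|g|^{2\alpha-2}|\nabla g|^2=\tfrac12|g|^{2\alpha-2}\det\nabla g+|g|^{2\alpha-2}|\partial_{\bar z}g|^2.
\end{equation*}
By the degree formula, the integral of the determinant term over a disk depends only on the boundary values of $g$.

Suppose $q\ge3$, and let $g=z^q-qz+q-1$, which has a double zero at $1$. Take a cutoff $\eta$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$, and set $g_R=z^q+\eta(z/R)(q-1-qz)$. The function $\partial_{\bar z}g_R$ is bounded uniformly for large $R$. It is supported in $R\le|z|\le2R$, where $|g_R|\ge R^q/2$. So on the disk $|z|\le2R$, the energy of $w_{g_R}$ exceeds that of the minimizer $w_{z^q}$ by at most $CR^{2+q(2\alpha-2)}$. This tends to $0$, since $2\alpha<1$. Any fixed improvement of $w_g$ would therefore improve $w_{z^q}$, so $w_g$ is a minimizer. Its tangent map at $1$ is a cylinder with $q=2$, contrary to Step 3.
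\end{proof}

\begin{corollary}\label{rigid}
Let $v$ be a homogeneous minimizer with a zero $p\ne0$. Then the tangent maps at $p$ are cylinders with axis $\R p$, and $\deg v\ge\Theta_v(p)=\alpha$. If $\deg v=\alpha$, then $v$ is itself a cylinder with axis $\R p$.
\end{corollary}

\begin{proof}
The first assertions follow from \eqref{split}, Lemma \ref{cylinder} and monotonicity. If $\deg v=\alpha$, then $v$ is homogeneous about $p$ by Corollary \ref{tools}(c). So $v(p+\cdot)$ is a multiple of its tangent map, and is invariant along $p$.
\end{proof}

\section{Non-isolated defects}\label{defects}

Let $Z(u)=u^{-1}\{0\}$, and let $Z'(u)$ be the set of non-isolated points of $Z(u)$. Both sets are relatively closed. For sets, $X_i\to X$ means that $X$ is closed and $\operatorname{dist}(\cdot,X_i)\to\operatorname{dist}(\cdot,X)$ pointwise. By the Arzel\`a--Ascoli theorem, any sequence of sets meeting a fixed ball has a convergent subsequence.

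\begin{lemma}\label{persist}
\begin{enumerate}[(a)]
\item $\Theta_u\ge\alpha$ on $Z'(u)$.
\item Let $u_i\to v$, where $v$ is a homogeneous minimizer. Then every zero $p\ne0$ of $v$ is a limit of points of $Z'(u_i)$. In particular, $Z(u_i)\to Z(v)$ if $u_i(0)=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_i\ne x$ be zeros tending to $x$. The scales $|x_i-x|$ produce a tangent map at $x$ with a zero on $\Sph$. Its degree is at least $\alpha$ by Corollary \ref{rigid}.

(b) Use coordinates $(x',x_3)$ centered at $p$, with $x_3$ in the direction of $p$. The tangent maps at $p$ are cylinders. So there are arbitrarily small $r$ for which $v\neq0$ on $\{|x'|=r,\ |x_3|\le r\}$ and the director is noncontractible along each horizontal circle of this set. By uniform convergence the same holds for $u_i$ when $i$ is large. Each of the corresponding horizontal disks must then contain a zero of $u_i$. These zeros accumulate at a point of $Z'(u_i)$ within $2r$ of $p$. For the last assertion, note that limits of zeros of the $u_i$ are zeros of $v$.
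\end{proof}

The next statement is the heart of the proof. The centers $x_i$ may be isolated zeros, and the radii may shrink at any rate.

\begin{proposition}\label{key}
Let $u_i\to v$, where $v$ is a homogeneous minimizer. Let $x_i\in Z(u_i)$ converge to $p\ne0$, and let $r_i\to0$. Then a subsequence of $(u_i)_{x_i,r_i}$ converges to a cylinder.
\end{proposition}

\begin{proof}
Let $y_i$ be a point of $Z'(u_i)\setminus B_{r_i}(x_i)$ nearest to $x_i$, and put $\rho_i=|y_i-x_i|\ge r_i$. Apply Lemma \ref{persist}(b) at the zeros $tp$ of $v$, with $t>1$ close to $1$. It shows that $y_i$ exists for large $i$ and that $\rho_i\to0$.

Let $w_i=(u_i)_{x_i,\rho_i}$. By Corollaries \ref{tools}(a) and \ref{rigid}, for every $R$,
\begin{equation*}
\limsup N_{w_i}(0;R)=\limsup N_{u_i}(x_i;R\rho_i)\le\Theta_v(p)=\alpha.
\end{equation*}
So along a subsequence $w_i\to w$ with $\deg w\le\alpha$, and $(y_i-x_i)/\rho_i\to y\in\Sph$. Lemma \ref{persist}(a) and Corollary \ref{tools}(a) give $\Theta_w(y)\ge\alpha$. Hence $w$ is homogeneous of degree $\alpha$ about $y$. It also vanishes at $0\ne y$, so by Corollary \ref{rigid} it is a cylinder with axis $\R y$.

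By Lemma \ref{persist}(b), each point $ty$ with $0<t<1$ is a limit of points of $Z'(w_i)$. By the choice of $y_i$, the set $Z'(w_i)$ misses the shell $\{r_i/\rho_i\le|x|<1\}$. Therefore $r_i/\rho_i\to1$, and $(u_i)_{x_i,r_i}\to w$ as well.
\end{proof}

\begin{corollary}\label{rays}
For each $\Lambda$ there is $d_0=d_0(k,\Lambda)\in(0,1]$ such that the zeros on $\Sph$ of any homogeneous minimizer of degree at most $\Lambda$ are at least $d_0$ apart. Their number is even and at most $K_0=16/d_0^2$.
\end{corollary}

\begin{proof}
If there is no such $d_0$, there are such minimizers $v_i$, with $H_{v_i}(0;1)=1$, and zeros $p_i\ne p_i'$ on $\Sph$ with $r_i=|p_i-p_i'|\to0$. Along a subsequence, $v_i$ converges to a homogeneous minimizer, $p_i\to p$, and $(p_i'-p_i)/r_i$ converges to a unit vector $e\perp p$. By Proposition \ref{key}, we may assume that $(v_i)_{p_i,r_i}$ converges to a cylinder. This cylinder vanishes at $e$. It also vanishes at $p$, because $v_i((1+r_i)p_i)=0$. This contradicts Lemma \ref{cylinder}.

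The bound $K_0$ follows by comparing areas of disjoint caps. By Corollary \ref{rigid} and radial projection, each zero on $\Sph$ is surrounded by a small circle in $\Sph$ along which the director is noncontractible. Together these circles bound a region without zeros. So the classes of the director loops add up to zero in $H_1(\RP)=\mathbf{Z}_2$, and their number is even.
\end{proof}

\section{Structure of the defect set}\label{structure}

The rest of the proof is elementary geometry. We write $\hat x=x/|x|$. The first lemma will be used twice: to tell the arcs apart at a junction, and to tell apart the two sides of a point on an arc.

\begin{lemma}\label{branches}
Let $X\subset\R^3\setminus\{0\}$ and $d>0$. Suppose that $|\hat x-\hat y|\notin[d/2,d]$ whenever $x,y\in X$ and $\frac19\le|x|/|y|\le9$. Then $X$ can be partitioned into relatively open sets, called \emph{branches}, such that two points with $\frac13<|x|/|y|<3$ lie in the same branch if and only if $|\hat x-\hat y|<d/2$.
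\end{lemma}

\begin{proof}
On each shell $A_j=\{x\in X:3^{j-1}<|x|<3^{j+1}\}$, $j\in\mathbf{Z}$, the condition $|\hat x-\hat y|<d/2$ is an equivalence relation with relatively open classes. On the overlap of consecutive shells the two relations agree. So a class of $A_j$ meets at most one class of $A_{j-1}$, at most one class of $A_{j+1}$, and no other class. Linking the classes that meet, we obtain chains with at most one class from each shell. Define the branches to be the unions of these chains. The claim follows, because two points with $\frac13<|x|/|y|<3$ lie in a common shell.
\end{proof}

\begin{lemma}\label{arc}
Let $X\ni0$ be a relatively closed subset of an open ball about $0$. Suppose that whenever $x_i\in X$, $x_i\to0$ and $r_i\to0$, every limit of $(X-x_i)/r_i$ is a line or a half-line. Suppose also that it is a half-line with endpoint $0$ if all $x_i=0$. Then for each $\beta\in(0,1)$ there is an injective $\beta$-H\"older path $\gamma:[0,1]\to X$, with $\gamma(0)=0$, whose image is a neighborhood of $0$ in $X$.
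\end{lemma}

\begin{proof}
Fix $0<\epsilon\le\frac1{20}$ with $\frac12+\epsilon\le2^{-\beta}$. Call $z$ a \emph{near midpoint} of two distinct points $x,y$ if $|z-\frac12(x+y)|\le\epsilon|x-y|$. For small $R$, the set $X_0=X\cap\overline{B_R}$ is compact and has the following properties.
\begin{enumerate}[(i)]
\item Any two distinct points $x,y\in X_0$ have a near midpoint in $X$.
\item For $z\in X_0$, the set $(X_0-z)\setminus\{0\}$ satisfies the hypothesis of Lemma \ref{branches} with $d=1$.
\item If $y,z\in X_0$ and $|y|=2|z|>0$, then $z$ is a near midpoint of $0$ and $y$.
\end{enumerate}
Indeed, suppose that one of these failed for a sequence $R\to0$. Blow up at $x$, $z$ or $0$, respectively, on the scale of the offending points. The limit would be non-convex, would contain three non-collinear points, or would not be a half-line from $0$, respectively.

If $x,y,z\in X_0$ and $z$ is a near midpoint of $x,y$, then $x-z$ and $y-z$ form an obtuse angle and their lengths differ by a factor less than $3$. So they lie in different branches of the set in (ii). Since branches are relatively open,
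\begin{equation}\label{cut}
\text{every path in $X_0$ from $x$ to $y$ passes through $z$.}
\end{equation}

\emph{Construction.} Choose $p\in X$ with $0<|p|<R/2$, and set $\gamma(0)=0$, $\gamma(1)=p$. Suppose that $\gamma$ is defined at the ends of a closed dyadic interval $I$. Let $S_I$ be the segment joining these two values, and $\ell_I$ its length. At the midpoint $m_I$ of $I$, let $\gamma(m_I)\in X$ be a near midpoint of the ends of $S_I$. For each half $J$ of $I$ we have $0<\ell_J\le(\frac12+\epsilon)\ell_I$, and $S_J$ lies within $\epsilon\ell_I$ of the corresponding half of $S_I$. Summing a geometric series, we find that
\begin{equation}\label{tube}
\text{all values of $\gamma$ on $I$ lie within $3\epsilon\ell_I$ of $S_I$.}
\end{equation}
In particular the construction never leaves $X_0$, and the oscillation of $\gamma$ on $I$ is at most $2\ell_I\le2|p||I|^\beta$. Hence $\gamma$ extends to a $\beta$-H\"older path in $X_0$.

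\emph{Injectivity.} We first claim that $\gamma(t)\neq\gamma(t_0)$ if $t_0$ is an endpoint of a dyadic interval $I$ and $t\in I\setminus\{t_0\}$. To see this, halve $I$ toward $t_0$ until $t$ lies in the half $J$ not containing $t_0$. Then \eqref{tube} for $J$ gives $|\gamma(t)-\gamma(t_0)|\ge(\frac12-4\epsilon)\ell_I>0$.

Now suppose $\gamma(t)=\gamma(t')$ with $t<t'$. Let $I$ be the smallest dyadic interval containing $t$ and $t'$, so that $t<m_I<t'$. Skipping the loop $\gamma|_{[t,t']}$ in $\gamma|_I$ leaves a path between the ends of $S_I$. By the claim, applied to the halves of $I$, this path misses $\gamma(m_I)$. This contradicts \eqref{cut}.

\emph{Covering.} Let $z\in X$ with $0<|z|\le|p|/2$, and choose $t$ with $|\gamma(t)|=2|z|$. By (iii) and \eqref{cut}, the path $\gamma|_{[0,t]}$ passes through $z$.
\end{proof}

\begin{theorem}\label{main}
Let $u:\Omega\to\D$ be a minimizer, $b\in Z(u)$ and $\beta\in(0,1)$. Let $d_0$ and $K_0$ be the constants of Corollary \ref{rays} for $\Lambda=N_u(b;0^+)$. Then there are an open neighborhood $\mathcal O$ of $b$ and embedded $\beta$-H\"older arcs $\Gamma_1,\dots,\Gamma_{2m}\subset Z(u)$, with $0\le2m\le K_0$, such that:
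\begin{enumerate}[(a)]
\item each arc joins $b$ to a point of $\partial\mathcal O$, and the arcs meet only at $b$;
\item $Z(u)\cap\mathcal O\setminus\{b\}$ is the union of the arcs with their endpoints removed;
\item $\operatorname{dist}\big(\Gamma_i\cap\partial B_r(b),\Gamma_j\cap\partial B_r(b)\big)\ge\frac12d_0r$ for $i\neq j$ and all small $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b=0$ and $Z=Z(u)$. We use only two facts about $Z$.
\begin{enumerate}[(A)]
\item If $r_i\to0$, then a subsequence of $Z/r_i$ converges to a set $Z_\infty$ consisting of $0$ and an even number, at most $K_0$, of half-lines from $0$. Their directions are at least $d_0$ apart.
\item If $x_i\in Z\setminus\{0\}$, $x_i\to0$ and $r_i/|x_i|\to0$, then a subsequence of $(Z-x_i)/r_i$ converges to a line.
\end{enumerate}
Fact (A) is Lemma \ref{persist}(b) and Corollary \ref{rays}, applied to tangent maps. For (B), pass to a subsequence so that $u_i=u_{0,|x_i|}$ and $\hat x_i$ converge. Apply Proposition \ref{key} with centers $\hat x_i$ and radii $r_i/|x_i|$, and then Lemmas \ref{cylinder} and \ref{persist}(b).

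Put $\delta=d_0/100$. Arguing by contradiction from (A), we find $R>0$ with $B_R\subset\Omega$ such that $Z^*=Z\cap B_R\setminus\{0\}$ has two properties. It satisfies the hypothesis of Lemma \ref{branches} with $d=d_0/2$. And for each $x\in Z^*$ there are points of $Z$ within $\delta|x|$ of $2x$ and of $x/2$. These points belong to the branch of $x$, provided they lie in $B_R$. Stepping outward or inward in this way, we see that every branch meets every shell $\{r<|x|<3r\}$ with $r\le R/3$. Within one such shell, the directions of points in different branches are more than $d$ apart. So there are finitely many branches.

Let $r_i\to0$. Pass to a subsequence such that $Z/r_i\to Z_\infty$ and $Y/r_i\to Y_\infty$ for each branch $Y$. The sets $Y_\infty$ cover $Z_\infty\setminus\{0\}$, and each contains a nonzero point. Let $x\in Y_\infty$ and $y\in Z_\infty$ be nonzero, with $\frac13<|x|/|y|<3$. By Lemma \ref{branches}, $y\in Y_\infty$ if and only if $\hat y=\hat x$. Hence $Y_\infty$ is exactly one of the half-lines of $Z_\infty$. Different branches give different half-lines, since their directions stay $d$ apart. The number of branches is therefore an even number $2m\le K_0$.

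For each branch $Y$, the set $X=Y\cup\{0\}$ is closed in $B_R$. We check that Lemma \ref{arc} applies to it. Let $x_i\in X$, $x_i\to0$ and $r_i\to0$, and pass to a subsequence. If $x_i/r_i$ converges, the limit of $(X-x_i)/r_i$ is a translate of a half-line $Y_\infty$, and it is $Y_\infty$ itself if $x_i=0$. If $|x_i|/r_i\to\infty$, the limit is a line by (B), because $X$ and $Z$ coincide in $B_{\delta|x_i|}(x_i)$.

We obtain injective $\beta$-H\"older paths $\gamma_1,\dots,\gamma_{2m}$ starting at $0$, one for each branch. Choose $\rho\in(0,R)$, smaller than all $|\gamma_j(1)|$, such that these paths cover $Z^*\cap B_\rho$. Let $t_j$ be the first time at which $|\gamma_j|=\rho$, and set
\begin{equation*}
\Gamma_j=\gamma_j([0,t_j]),\qquad\mathcal O=B_\rho\setminus\bigcup_j\gamma_j([t_j,1]).
\end{equation*}
Then (a) and (b) hold. Finally, (c) holds because points of different branches on the same sphere have directions more than $d=d_0/2$ apart.
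\end{proof}

\begin{corollary}\label{global}
Let $u:\Omega\to\D$ be a minimizer, $K\subset\Omega$ compact and $\beta\in(0,1)$. Then $Z(u)\cap K$ is the intersection with $K$ of a finite union of isolated points of $Z(u)$ and embedded $\beta$-H\"older arcs in $Z(u)$. Any two of these arcs meet at most at their endpoints.
\end{corollary}

\begin{proof}
Cover $Z(u)\cap K$ by finitely many neighborhoods from Theorem \ref{main}. Let $F$ be the finite set consisting of their centers and the endpoints of their arcs, and cut every arc at the points of $F$. With its endpoints removed, each piece is connected, and is both open and closed in $Z(u)\setminus F$. So two pieces either coincide or meet only at endpoints.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} F. J. Almgren, Jr., \emph{$Q$ valued functions minimizing Dirichlet's integral and the regularity of area minimizing rectifiable currents up to codimension two}, Bull. Amer. Math. Soc. \textbf{8} (1983), 327--328.

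\bibitem{A1} O. Alper, \emph{Rectifiability of line defects in liquid crystals with variable degree of orientation}, Arch. Ration. Mech. Anal. \textbf{228} (2018); arXiv:1706.02734.

\bibitem{A2} O. Alper, \emph{Uniqueness of planar tangent maps in the modified Ericksen model}, arXiv:1706.04098.

\bibitem{AHL} O. Alper, R. Hardt and F.-H. Lin, \emph{Defects of liquid crystals with variable degree of orientation}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1610.06592.

\bibitem{DDT} G. David, T. De Pauw and T. Toro, \emph{A generalization of Reifenberg's theorem in $\R^3$}, Geom. Funct. Anal. \textbf{18} (2008), 1168--1235.

\bibitem{Er} J. L. Ericksen, \emph{Liquid crystals with variable degree of orientation}, Arch. Ration. Mech. Anal. \textbf{113} (1991), 97--120.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.

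\bibitem{HL90} R. Hardt and F.-H. Lin, \emph{The singular set of an energy minimizing map from $B^4$ to $S^2$}, Manuscripta Math. \textbf{69} (1990), 275--289.

\bibitem{HL93} R. Hardt and F.-H. Lin, \emph{Harmonic maps into round cones and singularities of nematic liquid crystals}, Math. Z. \textbf{213} (1993), 575--593.

\bibitem{Lin89} F.-H. Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math. \textbf{42} (1989), 789--814.

\bibitem{Lin91} F.-H. Lin, \emph{On nematic liquid crystals with variable degree of orientation}, Comm. Pure Appl. Math. \textbf{44} (1991), 453--468.

\bibitem{Me} K. Menger, \emph{Untersuchungen \"uber allgemeine Metrik}, Math. Ann. \textbf{100} (1928), 75--163.

\bibitem{Re} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

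\bibitem{Wa} C. Wang, \emph{Energy minimizing maps to piecewise uniformly regular Lipschitz manifolds}, Comm. Anal. Geom. \textbf{9} (2001), 657--682.

\end{thebibliography}

\end{document}
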